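\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{On the existence of equitable social welfare orders without a linear ordering of the Vitali classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how much of the Axiom of Choice is needed to rank infinite utility streams equitably.
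If ZF is consistent, then it is consistent with ZF and Dependent Choice that a social welfare order on $\R^{\N}$ satisfies Anonymity, Strong Pareto and Strong Equity, while $\R/\Q$ has no linear ordering.
The same holds for the completion of any funicular Borel preorder.
In the other direction, we show that the standard nonconstructive social welfare orders yield a choice function on the finite sets of classes of eventually equal binary sequences, and that such a function does not suffice for their existence.
For Strong Equity on a countable integer-like domain, the existence of a social welfare order therefore lies strictly between choosing from finite sets of these classes and linearly ordering them.

\begin{flushleft}
\emph{Journal of Economic Literature} Classification Numbers: \texttt{D60,} \texttt{D70,} \texttt{D90.}
\end{flushleft}
\emph{Keywords and Phrases}: \texttt{Anonymity,} \texttt{Axiom of Choice,} \texttt{Forcing,} \texttt{Non-Ramsey Set,} \texttt{Social Welfare Orders,} \texttt{Strong Equity,} \texttt{Strong Pareto.}
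\end{abstract}

\newpage
\section{Introduction}

\emph{Intergenerational equity} asks that the interests of all generations be weighed fairly, however distant they are.
With an infinite horizon, the alternatives are utility streams in $X=Y^{\N}$, where $Y\subseteq\R$.
A planner who wants to compare every two streams needs a social welfare order (SWO), that is, a complete and transitive relation on $X$.

Three requirements on such an order are standard.
Anonymity makes it insensitive to the exchange of two generations.
Strong Pareto makes it respond to an improvement for any generation.
Strong Equity, which goes back to \citet{aspremont1977}, makes it favor a reduction of the inequality between two generations.
Strong Equity implies both Hammond Equity and the Pigou--Dalton transfer principle.

Orders with these properties exist by \citet{svensson1980} and \citet{bossert2007}.
The proofs complete a partial ranking by the form of Szpilrajn's Lemma in \citet{arrow1951}, and so they use the Axiom of Choice (AC).
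\citet{fleurbaey2003} conjectured that no explicit construction is possible.
For anonymous Paretian orders, this was confirmed by \citet{zame2007}, using non-measurable sets, and by \citet{lauwers2010}, using non-Ramsey sets.
\citet{dubey2026} derive a non-Ramsey set from Strong Equity and from the Pigou--Dalton principle, without Anonymity, on suitable domains.
These results are lower bounds on the amount of choice involved.

Upper bounds are more recent.
\citet{serafin2024} proved that an SWO satisfying Anonymity and Strong Equity can exist without a free ultrafilter on $\N$ and without a Vitali set.
\citet{fatalini2026a} obtained the conclusion about ultrafilters for the class of \emph{funicular} preorders, which covers the Pareto axiom, and removed the need for an inaccessible cardinal; see also \citet{fatalini2026b}.

One nonconstructive object remains.
Call a class of eventually equal binary sequences a \emph{tail}.
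A free ultrafilter and a Vitali set each give a linear ordering of the tails.
Serafin showed that such an ordering already gives an anonymous and strongly equitable SWO on a finite domain, and his models contain one.
An SWO has to compare streams with unrelated futures, so one might expect that a linear ordering of the tails is exactly what the planner needs.
We show that it is not, and that the known lower bounds are not exact either.

Our first and main contribution is a model of ZF and Dependent Choice (DC) in which an SWO on $\R^{\N}$ satisfies Anonymity, Strong Pareto and Strong Equity, and the tails cannot be linearly ordered (Theorem \ref{T1}).
This one conclusion excludes free ultrafilters on $\N$, Vitali sets, Hamel bases and linear orderings of $\R/\Q$.
It extends to all funicular Borel preorders (Theorem \ref{T2}), and it uses no large cardinal.

The second contribution is a stronger lower bound.
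In the situations just described, an SWO yields a function that chooses one element from every non-empty finite set of tails (Theorem \ref{T3}).
Such a function gives a non-Ramsey set, a non-measurable set and a set without the Baire property.

The third contribution is that even this function does not suffice for the existence of the SWOs (Theorem \ref{T4}).
For Strong Equity on a countable integer-like domain, we thus obtain two implications, neither of which can be reversed:
\[
\text{the tails can be ordered}\;\Longrightarrow\;\text{an SWO exists}\;\Longrightarrow\;\text{finite sets of tails admit choice.}
\]

The method builds on earlier work.
Forcing with partial completions is due to \citet{serafin2024} and \citet{fatalini2026a}, and the latter paper introduced funicularity and used Cohen reals in place of an inaccessible.
Amalgamating conditions from several generic extensions is the basic technique of \citet{larson2020}.
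To our knowledge, the new step is a generic interleaving of two invariant rankings that obeys a zero--one law (Lemmas \ref{L4}--\ref{L7}).

Section \ref{sec2} fixes the definitions.
Section \ref{sec3} proves the main theorem.
Section \ref{sec4} treats choice from finite sets of tails, and Section \ref{sec5} concludes.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

We let $\N=\{1,2,\dots\}$ and write $2^{\N}$ for the set of binary sequences.
For $x,y\in\R^{\N}$, the notation $x\geq y$ means that $x_n\geq y_n$ for all $n$, and $x>y$ means that in addition $x\neq y$.
Our reference for forcing is \citet{jech2003}.
We write $\tau^g$ for the value of a name $\tau$ under a filter $g$, and $\bv{\varphi}$ for the Boolean value of $\varphi$.

\subsection{Definitions}

A \emph{preorder} $\sqsubseteq$ is a reflexive and transitive relation, and $\sqsubset$ denotes its strict part.
A \emph{completion} of $\sqsubseteq$ is a complete preorder $\preceq$ on the same set such that $a\sqsubseteq a'$ implies $a\preceq a'$, and $a\sqsubset a'$ implies $a\prec a'$.
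A completion may declare incomparable elements indifferent.

We use the extension theorem of \citet{suzumura1976} in the following form.
In ZFC, a system of weak and strict inequalities between the elements of a set is satisfied by some complete preorder if and only if it contains no \emph{strict cycle}, that is, no cycle with at least one strict step.

\begin{definition}[Funicular preorder]\label{D1}
A Borel preorder $\sqsubseteq$ on a Polish space $D$ is \emph{funicular} if the following holds for every generic extension $M$ of the ground model.
Whenever $M[g]$ and $M[g']$ are mutually generic over $M$, and $a\in D\cap M[g]$ and $a'\in D\cap M[g']$ satisfy $a\sqsubseteq a'$, there is $c\in D\cap M$ with $a\sqsubseteq c\sqsubseteq a'$.
\end{definition}

This is the notion of \citet{fatalini2026a}, required here over every generic extension.
Their examples include coordinatewise and eventual domination on $\R^{\N}$.

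\subsubsection{Equity and Efficiency axioms}

Let $\succeq$ be an SWO on $X=Y^{\N}$.

\begin{definition}[Efficiency]
The SWO satisfies \emph{Monotonicity} (M) if $x\geq y$ implies $x\succeq y$.
It satisfies \emph{Strong Pareto} (SP) if $x>y$ implies $x\succ y$.
\end{definition}

\begin{definition}[Anonymity (AN)]
The SWO satisfies AN if $x\sim y$ whenever $y$ arises from $x$ by permuting finitely many coordinates.
\end{definition}

\begin{definition}[Consequentialist equity]
Say that $x$ is an \emph{equalization} of $y$ if they differ in exactly two coordinates $i,j$ and $y_i<x_i<x_j<y_j$.
\emph{Strong Equity} (SE) requires $x\succ y$ for every equalization, and \emph{Hammond Equity} (HE) requires $x\succeq y$.
The \emph{Pigou--Dalton principle} (PD) requires $x\succ y$ for those equalizations with $x_i+x_j=y_i+y_j$.
\end{definition}

\subsection{Domain Types}

A subset of $\R$ has order type $\omega^{\ast}$ if it is order isomorphic to the negative integers.
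As in \citet{dubey2011}, $Y$ is of type $\mu$, or integer-like, if it contains a strictly increasing family $(z_k)_{k\in\Z}$.

\subsection{Tails and Non-Ramsey Collections of Sets}

The \emph{tail} $[u]$ of $u\in2^{\N}$ is the set of all $v\in 2^{\N}$ that differ from $u$ in finitely many places.
Let $\calT$ be the set of all tails.
We consider two consequences of AC.
\begin{itemize}[leftmargin=3.5em]
\item[(LO)] The set $\calT$ can be linearly ordered.
\item[(FC)] There is a function $f$ with $f(F)\in F$ for every non-empty finite $F\subseteq\calT$.
\end{itemize}

The following observations are standard.
A free ultrafilter on $\N$ gives LO: compare $(u_n,u_{n+1},\dots)$ and $(v_n,v_{n+1},\dots)$ lexicographically, and follow the ultrafilter in $n$.
The map $u\mapsto\sum_n u_n/(n+1)!$ induces an injection of $\calT$ into $\R/\Q$.
Hence a linear ordering of $\R/\Q$ gives LO, and so does a Vitali set or a Hamel basis.
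Clearly LO implies FC.

A collection $\Omega$ of infinite subsets of $\N$ is \emph{non-Ramsey} if every infinite set has an infinite subset in $\Omega$ and an infinite subset outside $\Omega$.
Given FC, let $A$ be the set of $u$ such that $f$ chooses $[u]$ from $\{[u],[1-u]\}$.
By the zero--one laws, $A$ is neither measurable nor has the Baire property.
Put $T=\{t_1<t_2<\cdots\}$ in $\Omega$ if the indicator of $[t_1,t_2)\cup[t_3,t_4)\cup\cdots$ lies in $A$.
Exactly one of $T$ and $T\setminus\{t_1\}$ belongs to $\Omega$, so $\Omega$ is non-Ramsey.

\section{Equitable SWO without a Linear Ordering of the Tails}\label{sec3}

\begin{theorem}\label{T1}
If ZF is consistent, then so is ZF+DC together with the following statements.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an SWO on $\R^{\N}$ satisfying Anonymity, Strong Pareto and Strong Equity.
\item The tails cannot be linearly ordered.
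\end{enumerate}
\end{theorem}

The SWO in (a) also satisfies M, HE and PD, and it restricts to $Y^{\N}$ for every $Y\subseteq\R$.
We derive Theorem \ref{T1} from a more general result.

\begin{theorem}\label{T2}
Let $V$ satisfy ZFC and the Continuum Hypothesis (CH), and let $\sqsubseteq$ be a funicular Borel preorder coded in $V$.
Then some generic extension of $V$ has an inner model of ZF+DC, containing all reals of the extension, in which $\sqsubseteq$ has a completion and LO fails.
\end{theorem}

\subsection{Reduction to a funicular preorder}

Let $\Lambda$ be the set of binary sequences of length $\omega\cdot\omega$, ordered lexicographically.
For $a,a'\in\Lambda^{\N}$, write $a\leq^{\ast}a'$ if $a_n\leq_{\lex}a'_n$ for all but finitely many $n$.

\begin{lemma}\label{L1}
The Borel preorder $\leq^{\ast}$ is funicular.
\end{lemma}

\begin{proof}
Work over $M$.
Let $\dot a$ and $\dot a'$ be names for the two factors of a product, and let $(s,t)$ force that $\dot a_n\leq_{\lex}\dot a'_n$ for all $n\geq k$.
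For $n\geq k$, define $c_n\in\Lambda$ by recursion on $\xi<\omega\cdot\omega$.
Put $c_n(\xi)=1$ if and only if some extension of $s$ forces that $\dot a_n$ agrees with $c_n$ below $\xi$ and $\dot a_n(\xi)=1$.
Then $s$ forces $\dot a_n\leq_{\lex}c_n$.

Suppose that $t'\leq t$ forces $\dot a'_n<_{\lex}c_n$, with first difference at $\xi$.
Then $c_n(\xi)=1$, as witnessed by some $s'\leq s$, and $(s',t')$ forces $\dot a'_n<_{\lex}\dot a_n$.
This is impossible, so $t$ forces $c_n\leq_{\lex}\dot a'_n$.
With $c_n$ arbitrary for $n<k$, the sequence $c\in M$ is as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1} from Theorem \ref{T2}}]
If ZF is consistent, so is ZFC+CH.
Apply Theorem \ref{T2} to $\leq^{\ast}$, and work in the resulting model with the completion $\preceq$.

Enumerate $\Q$ as $(r_k)$, and let $\iota(t)_k=1$ if and only if $r_k<t$.
Then $\iota:\R\to2^{\N}$ is strictly increasing for the lexicographic order.
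For $x\in\R^{\N}$, let $t_1\leq\dots\leq t_n$ be the increasing rearrangement of $x_1,\dots,x_n$.
Let $e(x)_n\in\Lambda$ consist of $\iota(t_1),\dots,\iota(t_n)$ followed by zeros.
Declare $x$ at least as good as $y$ if $e(y)\preceq e(x)$.

If $x$ is a finite permutation of $y$, then $e(x)_n=e(y)_n$ for all large $n$.
If $x>y$, or if $x$ is an equalization of $y$, then $e(y)_n<_{\lex}e(x)_n$ for all large $n$.
So this SWO satisfies AN, SP and SE.
\end{proof}

The proof of Theorem \ref{T2} rests on six lemmas.
The idea is to produce three generic tails $C_1,C_2,C_3$ and one partial completion that carries no information about how any two of them are to be ordered.
For each pair we extend this partial completion so as to force a prescribed comparison.
The three extensions turn out to be compatible, so we can force a cycle.

\subsection{Cohen extensions and invariant names}

Let $\Add(\lambda)$ be the finite-support product of $\lambda$ copies of Cohen forcing.
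Fix a filter $G$ that is $\Add(\omega_2)$-generic over $V$, and work in $V[G]$.

A model $M$ of ZFC+CH with $V\subseteq M\subseteq V[G]$ is \emph{small} if $V[G]$ is an $\Add(\omega_2)$-generic extension of $M$.
A generic filter $g$ over a small model $M$ is \emph{good} if $M[g]$ is small.
A poset is \emph{tame} if it has a dense subset isomorphic to a finite-support product of at most $\aleph_1$ countable posets.
Tame posets have the countable chain condition and preserve CH.
We need three standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=3.2em]
\item Over a small model, every condition of a tame poset belongs to a good filter.
If a tame extension of a model $M\supseteq V$ of ZFC+CH is small, then $M$ is small.
Both statements extend to finite iterations.

\item If $M$ is small and $a\in M$, then $\varphi(a)$ holds in $V[G]$ if and only if $\Add(\omega_2)$ forces $\varphi(a)$ over $M$.
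Thus, for good $g$, a statement of $V[G]$ about objects of $M[g]$ translates uniformly into a statement of $M[g]$.
We say that a condition forces the former when it forces the latter.

\item Every subset of $\omega_1$ lies in a small model.
Suppose that $M$ is small, $a\in M$, and $V[G]$ satisfies $\varphi(A,a)$ for some $A\subseteq\omega_1$.
Then there is an $\Add(\omega_1)$-name $\dot A\in M$ such that $V[G]$ satisfies $\varphi(\dot A^k,a)$ for every good $k$.
\end{enumerate}

For (F1), the product of a countable poset with Cohen forcing is equivalent to Cohen forcing.
So $Q\times\Add(\omega_2)$ is equivalent to $\Add(\omega_2)$ for tame $Q$, also below any condition.
Fact (F2) is the homogeneity of $\Add(\omega_2)$.
Fact (F3) follows from (F2) and the maximal principle, because a name for a subset of $\omega_1$ needs at most $\aleph_1$ coordinates.
We also use the product lemma freely, and the fact that mutually generic extensions of $M$ intersect in $M$.

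Let $\Gamma$ be the group of eventually zero binary sequences under addition modulo $2$.
When $\Gamma$ acts on a complete Boolean algebra, it also acts on names and generic filters, and $(\gamma\tau)^g=\tau^{\gamma g}$.
A name $\tau$ is \emph{invariant} if $\gamma\tau=\tau$ is forced for all $\gamma\in\Gamma$.

Let $D$ be a Polish space coded in $M$.
A \emph{universal requirement} on a set $R$ of finite tuples from $D$ is a statement ``for all $a_1,\dots,a_n\in D$, $\chi$''.
Here $\chi$ is a finite Boolean combination of statements $(a_{i_1},\dots,a_{i_k})\in R$ and of Borel conditions on $(a_1,\dots,a_n)$ coded in $M$.

\begin{lemma}\label{L2}
Let $M$ be small.
In $M$ there are a tame complete Boolean algebra $B$, an action of $\Gamma$ on $B$, and a name $\dot x$ for an element of $2^{\N}$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all non-zero $b,b'\in B$ there is $\gamma\in\Gamma$ with $b\wedge\gamma b'\neq0$.
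\item It is forced that $\dot x\notin M$ and that $\gamma\dot x=\dot x+\gamma$ for all $\gamma\in\Gamma$.
\item If $B$ forces that a family of universal requirements, lying in $M$, has a solution, then some invariant name is forced to be a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $M$.
Take an idempotent ultrafilter $\calU$ in a minimal left ideal $L$ of the semigroup $\beta\Gamma$; see \citet{hindman2012}.
For $A\subseteq\Gamma$ put
\[
\rho(A)=\{\gamma:A+\gamma\in\calU\}.
\]
This is a Boolean endomorphism of $\mathcal P(\Gamma)$ that commutes with translations.
Idempotence of $\calU$ gives $\rho\circ\rho=\rho$.
Let $B$ be the range of $\rho$, with the action $\gamma b=b+\gamma$.
It is complete, since $\rho(\bigcup S)$ is the supremum of $S\subseteq B$.
Property (a) holds with $\gamma$ the sum of an element of $b$ and an element of $b'$.

The orbit of $\calU$ is dense in $L$, so $\rho(A)\mapsto\overline A\cap L$ is an isomorphism of $B$ onto the clopen algebra of $L$.
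As $B$ is complete, this is also the regular open algebra of $L$.
Now $L$ is the universal minimal flow of $\Gamma$.
For every countably infinite group, the regular open algebra of the universal minimal flow is isomorphic to that of the product space $2^{\mathfrak c}$ \citep{glasner2021}; this extends work of \citet{balcar1990}.
By CH, $B$ is tame and atomless.

Let $H_n=\{\gamma:\gamma_n=0\}$.
Then $\rho(H_n)$ is either $H_n$ or its complement, and $\rho\circ\rho=\rho$ excludes the latter.
So $H_n\in B$, and we define $\dot x$ by $\bv{\dot x_n=0}=H_n$.
Then $\gamma\dot x=\dot x+\gamma$ is forced.
A condition deciding all of $\dot x$ would be a singleton, hence an atom.
This proves (b).

For (c), let $\dot R$ be a name for a solution.
Every $\gamma\dot R$ is then a name for a solution.
For a tuple $\bar a$ of names for elements of $D$, put
\[
E(\bar a)=\{\gamma:\gamma\in\bv{\bar a\in\gamma\dot R}\},\qquad \|\bar a\|=\rho(E(\bar a)).
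\]
Fix a requirement $\chi$ and names for its variables.
Evaluate $\chi$ in $\mathcal P(\Gamma)$, using the sets $E(\cdot)$ for the statements about $R$ and the usual Boolean values for the Borel conditions.
The result contains each $\gamma$, because $\chi$ has Boolean value $1=\Gamma$ for $\gamma\dot R$.
Apply $\rho$, which fixes $B$ pointwise.
It follows that $\chi$ has value $1$ when the statements about $R$ receive the values $\|\cdot\|$.

This applies in particular to the requirement that equal tuples behave alike.
Hence there is a name $\dot R^{\ast}$ with $\bv{\bar a\in\dot R^{\ast}}=\|\bar a\|$ for all $\bar a$, and it is forced to be a solution.
Finally, $E(\delta\bar a)=E(\bar a)+\delta$ for $\delta\in\Gamma$.
So $\|\delta\bar a\|=\delta\|\bar a\|$, and $\dot R^{\ast}$ is invariant.
\end{proof}

By (a), a statement whose parameters are invariant names or elements of $M$ has Boolean value $0$ or $1$.
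By (b), the tail $[\dot x]$ is invariant, and mutually generic filters give different tails.

\subsection{Interleaving invariant completions}

Fix a funicular preorder $\sqsubseteq$ on $D$.
Let $P$ be the poset of all completions of restrictions of $\sqsubseteq$ to sets of size at most $\aleph_1$, ordered by extension.
It is $\sigma$-closed, and its conditions are coded by subsets of $\omega_1$.
A condition together with $\sqsubseteq$ has no strict cycle, since a run of $\sqsubseteq$-steps between two points of its domain can be replaced by a single step of the condition.
So a condition can be extended to any larger domain of size at most $\aleph_1$.

In this subsection we fix a small model $M$ and a condition $p_0\in M$ with domain $D\cap M$.
Take $B$ and $\dot x$ from Lemma \ref{L2}.
For a $B$-generic filter $g$ over $M$, write $D_g=D\cap M[g]$.
Being a completion of $\sqsubseteq$ that extends $p_0$ is a family of universal requirements.
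So we may fix an invariant name for such a completion $\preceq_g$ on $D_g$.

Let $\calJ\in M$ be the set of invariant names for initial segments of $(D_g,\preceq_g)$, taken up to forced equality.
Initial segments are nested, and inclusions between invariant names have value $0$ or $1$.
So $\calJ$ is linearly ordered by forced inclusion.
The \emph{position} of $a\in D_g$ is
\[
\pi_g(a)=\{J\in\calJ:a\notin J^g\}.
\]
It is an initial segment of $\calJ$ that belongs to $M[g]$, and it is weakly increasing in $a$.
For an initial segment $\theta\in M$ of $\calJ$, the set $K_\theta=\{a\in D_g:\pi_g(a)=\theta\}$ has an invariant name.

\begin{lemma}\label{L3}
Let $\theta\in M$ be an initial segment of $\calJ$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An invariant name for an initial or final segment of $K_\theta$ is forced to be empty or forced to be $K_\theta$.
\item Either $K_\theta$ is forced to be empty, or it is forced to be one indifference class, or it is forced to be non-empty with no greatest and no least element.
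We call $\theta$ \emph{thin} in the second case and \emph{wide} in the third.
\item The position of any $c\in D\cap M$ is independent of $g$ and is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be an invariant initial segment of $K_\theta$.
Then $J=\{a:\pi_g(a)\subsetneq\theta\}\cup U$ defines an element of $\calJ$.
If $J\in\theta$, no element of $K_\theta$ lies in $J$, so $U$ is empty.
If $J\notin\theta$, every element of $K_\theta$ lies in $J$, so $U=K_\theta$.
For final segments, take complements.

(b) Each of the properties involved has value $0$ or $1$.
A greatest or least indifference class of $K_\theta$ is an invariant segment, so by (a) it is all of $K_\theta$.

(c) Each statement $c\in J$ has value $0$ or $1$.
The invariant initial segments $\{a:a\prec_g c\}$ and $\{a:a\preceq_g c\}$ show that only elements indifferent to $c$ share its position.
\end{proof}

Let $\Theta$ be the set of wide positions.
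For $\theta\in\Theta$, choose a name $\dot a_\theta$ forced to lie in $K_\theta$.
Up to forced equality there are only $\aleph_1$ names for elements of $D$, so $|\Theta|\leq\aleph_1$.
Let $Z_\theta$ be the chain of indifference classes of the elements $(\gamma\dot a_\theta)^g$, $\gamma\in\Gamma$.
It is countable in $M[g]$ and has an invariant name.
By Lemma \ref{L3}(a), it is cofinal and coinitial in $K_\theta$.
So for $a\in K_\theta$, the set
\[
Z(a)=\{z\in Z_\theta:z\preceq_g a\}
\]
is a non-empty proper initial segment of $Z_\theta$.

Now let $F\subseteq\{1,2,3\}$ have at least two elements, and let $(g_i)_{i\in F}$ be mutually generic for $B$ over $M$.
A superscript $i$ indicates evaluation at $g_i$, and $C_i$ denotes the tail of $\dot x^{g_i}$.
A \emph{shuffle} at $\theta$ is a linear order on a finite subset of the disjoint union $\bigsqcup_{i\in F}Z^i_\theta$ that agrees with each chain $Z^i_\theta$.
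Any further point can be inserted into a shuffle.
Let $S_F$ be the finite-support product over $\theta\in\Theta$ of the posets of shuffles.
It is tame in $M[(g_i)_{i\in F}]$.

A filter $h$ generic for $S_F$ over this model gives a linear order $<_h$ on each $\bigsqcup_{i\in F}Z^i_\theta$.
For $a\in K^i_\theta$, let $d(a)$ be the downward closure of $Z(a)$ under $<_h$.
We define a relation $q_F$ on $\bigcup_{i\in F}D_{g_i}$.
Elements with different positions are ranked by inclusion of their positions.
Elements with the same position $\theta$ are ranked as follows.
\begin{itemize}
\item If $\theta\notin M$, they all come from a single $D_{g_i}$, because $M[g_i]\cap M[g_j]=M$ for $i\neq j$.
We use $\preceq_{g_i}$.
\item If $\theta$ is thin, they are all indifferent.
\item If $\theta$ is wide, we rank them by inclusion of the sets $d(a)$.
Ties within one $K^i_\theta$ are resolved by $\preceq_{g_i}$.
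\end{itemize}

\begin{lemma}\label{L4}
The relation $q_F$ is a condition in $P$ that extends each $\preceq_{g_i}$, $i\in F$.
For $i\neq j$ in $F$, its restriction to $D_{g_i}\cup D_{g_j}$ is the relation $q_{ij}$ defined from the restriction $h_{ij}$ of $h$ to the chains with indices $i$ and $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{L3}(c), the definition is unambiguous on $D\cap M$.
We show that $d(a)\neq d(a')$ whenever $\theta$ is wide, $a\in K^i_\theta$, $a'\in K^j_\theta$ and $i\neq j$.
If $Z(a)$ has a greatest element, then $d(a)$ has a greatest element that lies in $Z^i_\theta$, and $d(a')$ does not.
The same applies to $Z(a')$.

Suppose that neither has a greatest element, and let $s$ be any shuffle at $\theta$.
Extend $s$ to contain a point of $(Z^i_\theta\setminus Z(a))\cup(Z^j_\theta\setminus Z(a'))$, and let $z$ be its first such point.
By symmetry, assume that $z\in Z^j_\theta$.
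If $s$ has no point of $Z(a)$ after $z$, choose a point of $Z(a)$ greater than those in $s$ and insert it immediately after $z$.
This is again a shuffle, by the choice of $z$.
It forces $z\in d(a)\setminus d(a')$.
By genericity, $d(a)\neq d(a')$.

Thus $q_F$ is a complete preorder.
It extends each $\preceq_{g_i}$, because $\pi_{g_i}$ and $d$ are weakly increasing.
For $a,a'$ as above, $a$ is ranked below $a'$ exactly when some point of $Z(a')$ lies $<_h$-above all of $Z(a)$.
This depends only on $h_{ij}$.

Finally, suppose that $a\in D_{g_i}$, $a'\in D_{g_j}$, $i\neq j$ and $a\sqsubseteq a'$.
Funicularity gives $c\in D\cap M$ with $a\sqsubseteq c\sqsubseteq a'$.
Then $a\preceq_{g_i}c\preceq_{g_j}a'$, and one of these steps is strict if $a\sqsubset a'$.
So $q_F$ is a completion.
Its domain has size $\aleph_1$ or less, by CH.
\end{proof}

\begin{lemma}\label{L5}
Let $(g_1,g_2,g_3,h)$ be good, with $h$ generic for $S_{123}$, and put $M_{ij}=M[g_i,g_j,h_{ij}]$.
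Then each $h_{ij}$ is generic for $S_{ij}$ and each $M_{ij}$ is small.
For distinct $i,j,l$, the models $M_{ij}$ and $M_{jl}$ are mutually generic over $M[g_j]$.
\end{lemma}

\begin{proof}
By symmetry, take $(i,j,l)=(1,2,3)$.
We first show that $h_{12}\times h_{23}$ is generic for $S_{12}\times S_{23}$ over $M[g_1,g_2,g_3]$.
We argue at each position separately and omit $\theta$.

Call a shuffle $s$ of three chains \emph{separated} if, for all its points $z_1\in Z^1$ and $z_3\in Z^3$, either $s$ has a point of $Z^2$ between them or no extension of $s$ has one.
Separated shuffles are dense: treat the finitely many pairs in turn, adding only points of $Z^2$.
Let $s$ be separated, and let $t$ and $t'$ extend its restrictions to $Z^1\sqcup Z^2$ and $Z^2\sqcup Z^3$.
It suffices to find a common extension of $s$, $t$ and $t'$.

We may assume that $t$ and $t'$ contain the same finite set $A\subseteq Z^2$.
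Each of their other points lies in one of the gaps determined by $A$.
Suppose that $z_1<_s z_3$, where $z_1\in Z^1$ and $z_3\in Z^3$.
We claim that the gap of $z_1$ is not above that of $z_3$.
Otherwise $z_3<_{t'}z_2<_t z_1$ for some $z_2\in A$.
Every point of $Z^2$ that precedes $z_3$ in $s$ is then smaller than $z_2$, and every point of $Z^2$ that follows $z_1$ in $s$ is greater than $z_2$.
So $s$ has no point of $Z^2$ between $z_1$ and $z_3$, and $z_2$ can be inserted there.
This contradicts separation.
The case $z_3<_s z_1$ is symmetric.

Now order all points by their gaps.
Within each gap, extend the order that $s$ gives on its points from $Z^1\sqcup Z^3$ to a shuffle of all points in the gap.
This is the required extension.

Since $g_1\times g_3$ is generic over $M[g_2]$, the product lemma now shows that $(g_1,h_{12})$ and $(g_3,h_{23})$ are mutually generic over $M[g_2]$.

For smallness, the restriction map $S_{123}\to S_{12}$ is a projection, because two finite linear orders that agree on their common part have a common extension.
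The quotient by $h_{12}$ is a finite-support product over $\Theta$ of countable posets.
So $M[g_1,g_2,g_3,h]$ arises from $M_{12}$ by forcing with $B$ and then with this tame quotient.
Apply (F1).
\end{proof}

The next lemma lets us move one finite configuration past another.
We cannot prescribe the direction at each position, but the same directions work for all configurations.

A \emph{pattern} is a pair $(b,\dot A)$, where $b\in B$ is non-zero and $\dot A$ is a name for a finite subset of $\bigcup_\theta Z_\theta$.
Let $\Theta_0\subseteq\Theta$ be finite and let $\varepsilon\in\{+,-\}^{\Theta_0}$.
Say that $A'$ is \emph{$\varepsilon$-beyond} $A$ if, for each $\theta\in\Theta_0$, all of $A'\cap Z_\theta$ lies strictly above all of $A\cap Z_\theta$ when $\varepsilon_\theta=+$, and strictly below when $\varepsilon_\theta=-$.
Call $\varepsilon$ \emph{admissible} if, for all patterns $(b,\dot A)$ and $(b',\dot A')$, there are $\gamma\in\Gamma$ and a non-zero condition below $b\wedge\gamma b'$ forcing that $\gamma\dot A'$ is $\varepsilon$-beyond $\dot A$.

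\begin{lemma}\label{L6}
Every finite $\Theta_0\subseteq\Theta$ has an admissible $\varepsilon$.
\end{lemma}

\begin{proof}
We first show that both signs are admissible for a single position $\theta$.
Given the two patterns, let $U$ be the set of $a\in K_\theta$ such that, for some $\gamma$ with $\gamma b'\in g$, the element $a$ lies strictly below all of $(\gamma\dot A')^g\cap Z_\theta$.
This is an invariant initial segment of $K_\theta$.
Since $K_\theta$ has no least element, $b'$ forces that $U$ is non-empty.
By Lemma \ref{L3}(a), $U=K_\theta$ is forced.
Taking $g\ni b$ and $a$ above $\dot A^g\cap Z_\theta$ shows that $+$ is admissible.
The argument for $-$ uses final segments.

We proceed by induction on $\Theta_0$.
The empty case is Lemma \ref{L2}(a).
Let $\varepsilon$ be admissible for $\Theta_0$, let $\theta\notin\Theta_0$, and suppose that $(\varepsilon,-)$ is not admissible, as witnessed by $(b_0,\dot A_0)$ and $(b'_0,\dot A'_0)$.
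By translation, for all $\delta,\eta\in\Gamma$,
\begin{equation}\label{E1}
\delta b_0\wedge\eta b'_0\ \text{ forces that $\eta\dot A'_0$ is not $(\varepsilon,-)$-beyond $\delta\dot A_0$.}
\end{equation}

Let $(b,\dot A)$ and $(b',\dot A')$ be arbitrary patterns.
By the first paragraph, there are $\delta$ and a non-zero $b_1\leq b\wedge\delta b_0$ forcing that $\delta\dot A_0$ lies above $\dot A$ in $Z_\theta$.
Likewise, there are $\delta'$ and a non-zero $b'_1\leq b'\wedge\delta'b'_0$ forcing that $\delta'\dot A'_0$ lies below $\dot A'$ in $Z_\theta$.
Apply the admissibility of $\varepsilon$ to
\[
(b_1,\ \dot A\cup\delta\dot A_0)\qquad\text{and}\qquad(b'_1,\ \dot A'\cup\delta'\dot A'_0).
\]
We obtain $\gamma$ and a non-zero $b_2\leq b_1\wedge\gamma b'_1$.
Below $b_2$, the set $(\gamma+\delta')\dot A'_0$ is $\varepsilon$-beyond $\delta\dot A_0$.
By \eqref{E1}, there are then points $z\leq z'$ of $Z_\theta$ with $z\in\delta\dot A_0$ and $z'\in(\gamma+\delta')\dot A'_0$.
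In $Z_\theta$, all of $\dot A$ lies below $z$ and all of $\gamma\dot A'$ lies above $z'$.
So $b_2$ forces that $\gamma\dot A'$ is $(\varepsilon,+)$-beyond $\dot A$, and $(\varepsilon,+)$ is admissible.
\end{proof}

\begin{lemma}\label{L7}
Let $\varphi$ be a formula with parameters in $M$.
The truth value of $\varphi(q_{12},C_1,C_2)$ in $V[G]$ is the same for all good triples $(g_1,g_2,h)$, where $h$ is generic for $S_{12}$.
\end{lemma}

\begin{proof}
Replacing $g_1,g_2$ by $\gamma_1g_1,\gamma_2g_2$ changes none of the models, tails, preorders, positions or chains above.
So it leaves $S_{12}$ unchanged, and for the same $h$ it leaves $q_{12}$ unchanged.

Suppose that the lemma fails.
By (F2), there are conditions $(b_1,b_2,\dot s)$ and $(b'_1,b'_2,\dot s')$ of the iteration $(B\times B)\ast\dot S_{12}$ that force opposite truth values.
After strengthening them, we may assume that the supports of $\dot s$ and $\dot s'$ lie in a fixed finite $\Theta_0$.
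We may also assume that the points of $\dot s$ with index $i$ are given by a fixed finite list of names $\gamma\dot a_\theta$, evaluated at $g_i$.
Let $\dot A_i$ be the $B$-name for this set of points, and define $\dot A'_i$ from $\dot s'$ in the same way.

Let $\varepsilon$ be admissible for $\Theta_0$.
For $i=1,2$, choose $\gamma_i$ and a non-zero $b''_i\leq b_i\wedge\gamma_ib'_i$ forcing that $\gamma_i\dot A'_i$ is $\varepsilon$-beyond $\dot A_i$.
Take a good pair $(g_1,g_2)$ containing $(b''_1,b''_2)$.
Let $s$ be the value of $\dot s$ at $(g_1,g_2)$, and let $s'$ be the value of $\dot s'$ at $(\gamma_1g_1,\gamma_2g_2)$.

At each $\theta\in\Theta_0$, the points of $s'$ lie beyond those of $s$ in the same direction $\varepsilon_\theta$ in both chains.
So $s$ and $s'$ are compatible: place all of $s'$ after $s$ or before $s$, according to $\varepsilon_\theta$.
Take a good $h$ containing both.
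The triples $(g_1,g_2,h)$ and $(\gamma_1g_1,\gamma_2g_2,h)$ give the same $q_{12},C_1,C_2$ and opposite truth values.
This is a contradiction.
\end{proof}

\subsection{Non-existence of a linear ordering}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $H$ be $P$-generic over $V[G]$.
No reals are added, and by density the union $\preceq$ of $H$ is a completion of $\sqsubseteq$.
Let $W$ be the class of sets hereditarily definable in $V[G][H]$ from $\preceq$, a real and ordinals.
By the argument of \citet{solovay1970}, $W$ is a model of ZF+DC.
It contains all reals and $\preceq$.

Suppose that LO holds in $W$.
Then some $p\in P$ forces that a fixed formula, with parameters $\preceq$, a real $w$ and ordinals, defines a strict linear order $\lhd$ on $\calT$.
By (F3), choose a small $M$ containing $p$ and $w$.
In $M$, extend $p$ to a condition $p_0$ with domain $D\cap M$.
We apply the preceding subsection to $M$ and $p_0$.

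Let $\varphi(q,C,C')$ say that some extension of $q$ in $P$ forces $C\lhd C'$.
This is a statement of $V[G]$ with parameters in $M$.
For a good triple $(g_1,g_2,h)$, the condition $q_{12}$ extends $p$ and $C_1\neq C_2$.
So $\varphi(q_{12},C_1,C_2)$ or $\varphi(q_{12},C_2,C_1)$ holds.
Exchanging the indices $1$ and $2$ gives a good triple with the same $q_{12}$.
Hence $\varphi(q_{12},C_1,C_2)$ holds for some good triple, and by Lemma \ref{L7} it holds for all of them.

Take a good $(g_1,g_2,g_3,h)$ with $h$ generic for $S_{123}$.
By Lemma \ref{L5}, $\varphi(q_{ij},C_i,C_j)$ holds for each $ij\in\{12,23,31\}$.
Take a good filter $k_{12}\times k_{23}\times k_{31}$ for $\Add(\omega_1)^3$ over $M[g_1,g_2,g_3,h]$.
Each $M_{ij}[k_{ij}]$ is small, by (F1) and the proof of Lemma \ref{L5}.
By (F3), there are conditions
\[
p_{ij}\in M_{ij}[k_{ij}]\quad\text{that extend $q_{ij}$ and force $C_i\lhd C_j$.}
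\]
By Lemma \ref{L5} and the product lemma, any two of the three models $M_{ij}[k_{ij}]$ are mutually generic over $M[g_j]$, where $j$ is their common index.

We claim that $p_{12},p_{23},p_{31}$ have a common extension.
Otherwise, by Suzumura's theorem, they form a strict cycle together with $\sqsubseteq$ on the union of their domains.

Consider a step $a\sqsubseteq a'$ of this cycle.
If both points lie in the domain of one condition, we regard it as a step of that condition.
If not, they lie in the domains of two conditions with a common index $j$.
Funicularity over $M[g_j]$ gives $c\in D_{g_j}$ with $a\sqsubseteq c\sqsubseteq a'$.
Both domains contain $c$, so we can replace the step by one step of each condition.
Strictness is preserved in both cases.

We now have a strict cycle made only of steps of the three conditions.
It must use more than one of them.
A point at which it passes from one condition to another lies in both models, hence in $D_{g_j}$ for their common index $j$.
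Thus every maximal run of $p_{ij}$-steps begins and ends in $D_{g_i}\cup D_{g_j}$.
On that set $p_{ij}$ agrees with $q_{123}$, by Lemma \ref{L4}.
Replacing each run by a single step gives a strict cycle in the preorder $q_{123}$, which is impossible.

The common extension lies below $p$ and forces $C_1\lhd C_2\lhd C_3\lhd C_1$.
This contradiction shows that LO fails in $W$.
\end{proof}

\begin{remark}\label{R1}
The model of Theorem \ref{T1} contains completions of other familiar criteria.
Taking $e(x)_n$ to code $x_1+\dots+x_n$ gives an SWO that ranks $x$ strictly above $y$ whenever the partial sums of $x$ eventually exceed those of $y$.
The same device applies to any overtaking criterion whose finite-horizon rankings are lexicographic in finitely many real indices.
\end{remark}

\begin{remark}\label{R2}
Indifference is what makes Theorem \ref{T1} possible.
Given utility levels $a\neq b$, encode $u\in2^{\N}$ by writing $(a,b)$ for each $0$ and $(b,a)$ for each $1$.
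Eventually equal sequences give streams that are finite permutations of each other.
So an anonymous SWO induces a complete preorder on $\calT$.
In our model this preorder cannot be a linear order.
Every anonymous SWO there is thus indifferent between some two streams that differ at infinitely many dates.
\end{remark}

\section{SWO and Choice from Finite Sets of Tails}\label{sec4}

\subsection{SWO implies choice from finite sets}

\begin{theorem}\label{T3}
In ZF, the principle FC follows from the existence of an SWO on $Y^{\N}$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|Y|\geq2$, and the SWO satisfies AN and SP.
\item $|Y|\geq4$, and the SWO satisfies AN and SE.
\item $Y$ is of type $\mu$, and the SWO satisfies SE.
\item $Y$ has a subset of order type $\omega^{\ast}$, and the SWO satisfies SE and M.
\item $Y$ contains points $\beta_1>\alpha_1>\beta_2>\alpha_2>\cdots$ with $\beta_m-\alpha_m$ constant, and the SWO satisfies PD and M.
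\end{enumerate}
\end{theorem}

Cases (c)--(e) strengthen Proposition 4 and Theorem 2 of \citet{dubey2026}, whose block constructions we reuse.
The proof has two lemmas.

For eventually equal $u,v\in2^{\N}$, put $\Delta(u,v)=\sum_n(v_n-u_n)2^{n-1}$.
Write $u<_0v$ if $\Delta(u,v)>0$, that is, if $u$ has $0$ and $v$ has $1$ at their last difference.
The partial order $\leq_0$ is the one studied by \citet{kanovei1998}.
If $u$ is not eventually constant, then $\Delta(u,\cdot)$ is an order isomorphism of $[u]$ onto $\Z$.

\begin{lemma}\label{L8}
In each case of Theorem \ref{T3}, the order $\leq_0$ has a completion.
\end{lemma}

\begin{proof}
Group the generations into \emph{slots}, each consisting of one generation in (a), (d), (e) and two generations in (b), (c).
Group the slots into blocks, with $2^{m-1}$ slots in block $m$.
Each block has a low and a high bundle of utilities:
\[
\begin{array}{c|c|c|l}
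\text{case}&\text{low}&\text{high}&\text{where}\\ \hline
\text{(a)}&a&b&a<b\\
\text{(b)}&(a,d)&(b,c)&a<b<c<d\\
\text{(c)}&(z_{-2m},z_{2m+1})&(z_{-2m+1},z_{2m})&(z_k)_{k\in\Z}\text{ is increasing}\\
\text{(d), (e)}&\alpha_m&\beta_m&\beta_1>\alpha_1>\beta_2>\cdots
\end{array}
\]
A \emph{raise} changes one slot from low to high.
An \emph{exchange} lowers a slot in block $l$ and raises a slot in a block $m>l$.

A raise is a strict improvement in (a)--(c), and a weak improvement in (d) and (e).
An exchange is a finite permutation in (a) and (b).
In (c) it consists of two equalizations, since
\[
z_{-2m}<z_{-2m+1}<z_{-2l}<z_{-2l+1}\quad\text{and}\quad z_{2l}<z_{2l+1}<z_{2m}<z_{2m+1}.
\]
In (d) and (e) it is one equalization, which in (e) preserves the sum.

For $u\in2^{\N}$, let $\Phi(u)$ be the stream whose $m$th block is high if the $m$th term of $(1-u_1,u_1,1-u_2,u_2,\dots)$ is $1$, and low otherwise.
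Suppose that $u<_0v$.
In passing from $\Phi(u)$ to $\Phi(v)$, the last block that changes is raised and the preceding block is lowered.
The last block has more slots than all earlier blocks together.
So the passage consists of finitely many exchanges and raises, with at least one of each.
Hence $\Phi(v)\succ\Phi(u)$, and the pullback of the SWO along $\Phi$ is a completion of $\leq_0$.
\end{proof}

\begin{lemma}\label{L9}
In ZF, if $\leq_0$ has a completion $\preceq$, then FC holds.
\end{lemma}

\begin{proof}
It suffices to define, for each finite $F\subseteq\calT$ with $|F|\geq2$, a non-empty proper subset of $F$.
Iterating the definition then selects one element.

Take a representative of each $C\in F$.
Put $u^C_n=1$ if the representative of $C$, read from place $n$ onward, is lexicographically least among the representatives, and put $u^C_n=0$ otherwise.
For each $n$, exactly one $u^C_n$ equals $1$.
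The tail $U_C=[u^C]$ does not depend on the representatives.
If some $u^C$ is eventually zero, select the $C$ for which $u^C$ is not eventually zero.
Otherwise no $u^C$ is eventually constant, and each $U_C$ is ordered like $\Z$.

The downward closures of the sets $U_C$ under $\preceq$ are nested.
If they are not all equal, select the $C$ with the largest closure.
Failing that, do the same with the upward closures.

In the remaining case, let $w\in\bigcup_CU_C$.
Each $U_C$ has elements strictly below $w$ and elements above $w$.
Let $v^C(w)$ be the $\leq_0$-least element of $U_C$ with $w\preceq v^C(w)$, and put
\[
\sigma(w)=\sum_n2^{n-1}\Bigl(\sum_{C\in F}v^C(w)_n-1\Bigr)=\sum_{C\in F}\Delta\bigl(u^C,v^C(w)\bigr).
\]
The first expression has finitely many non-zero terms and does not involve the representatives.
Each $v^C(w)$ is weakly increasing in $w$.
By the second expression, the integer $\sigma(w)$ therefore determines the tuple $(v^C(w))_{C\in F}$.
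Moreover, $\sigma(w)\geq0$ when $w$ is a $\preceq$-greatest one among the $u^C$.

Take the tuple with the least non-negative value of $\sigma$.
Its entries are distinct, since the $u^C$ have disjoint infinite supports.
Select the $C$ whose entry is lexicographically least.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Combine Lemmas \ref{L8} and \ref{L9}.
\end{proof}

\begin{remark}\label{R3}
The lower bound is not special to these axioms.
By \citet{kanovei1998}, a Borel partial order either has a Borel linearization or receives a continuous order-preserving injection from $\leq_0$.
In the second case every completion yields FC, by Lemma \ref{L9}.
\end{remark}

\subsection{Choice from finite sets does not imply SWO}

\begin{theorem}\label{T4}
If ZF is consistent, then so is ZF+DC+FC together with the statement that $\leq_0$ has no completion.
In such a model, none of the SWOs in Theorem \ref{T3} exists.
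\end{theorem}

\begin{proof}
Work in $V[G]$ as in Section \ref{sec3}.
Force with choice functions defined on at most $\aleph_1$ non-empty finite sets of tails, ordered by extension.
This poset is $\sigma$-closed.
Define $W$ as before, with the generic choice function in place of $\preceq$.
Then $W$ satisfies ZF+DC+FC.

Suppose that a condition $p$ forces that some definition gives a completion $\unlhd$ of $\leq_0$, with strict part $\lhd$.
Choose a small $M$ containing $p$ and the real parameter.
In $M$, extend $p$ to a choice function $p_0$ on all non-empty finite sets of tails of $M$.

A choice function is coded by the set of tuples $(u^1,\dots,u^k)$ for which $[u^1]$ is chosen from $\{[u^1],\dots,[u^k]\}$.
The codes of choice functions extending $p_0$ are described by universal requirements.
So Lemma \ref{L2} gives an invariant name for a choice function $f_g\supseteq p_0$ on all non-empty finite sets of tails of $M[g]$.
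For a good pair $(g_1,g_2)$, put $x_i=\dot x^{g_i}$, $C_i=[x_i]$ and $q=f_{g_1}\cup f_{g_2}$.
This is a condition, since the two functions overlap only in $p_0$.

We claim that $q$ decides $u\unlhd v$ for all $u\in C_1$ and $v\in C_2$.
Suppose not.
Translating $g_1$ and $g_2$, we may assume that $u=x_1$ and $v=x_2$.
Some $(b_1,b_2)$ then forces that $q$ does not decide $x_1\unlhd x_2$.
Take a good quadruple $(g_1,g_2,g_3,g_4)$ with $b_1\in g_1\cap g_3$ and $b_2\in g_2\cap g_4$.

Apply (F3) to the pairs $(g_1,g_2)$, $(g_3,g_2)$, $(g_3,g_4)$ and $(g_1,g_4)$, using four mutually generic filters for $\Add(\omega_1)$.
We obtain extensions of the four corresponding conditions $f_{g_i}\cup f_{g_j}$ that force, respectively,
\[
x_1\unlhd x_2,\qquad x_2\lhd x_3,\qquad x_3\unlhd x_4,\qquad x_4\lhd x_1 .
\]
Any two of them lie in models whose intersection is $M[g_i]$, for a common index $i$, or $M$ if there is none.
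So they agree where both are defined.
Their union is a condition forcing a strict cycle, which proves the claim.

The claim also applies to $(g_2,g_1)$.
Thus $q$ determines the restriction of $\unlhd$ to $C_1\cup C_2$.
By (F2) this restriction is uniformly definable in $M[g_1,g_2]$, and it is unchanged by translating $g_1$ or $g_2$.

Fix $v\in C_2$, and suppose that $\{u\in C_1:u\unlhd v\}$ is non-empty and different from $C_1$.
It then has a greatest element $u^{\ast}$, since $C_1$ is ordered like $\Z$.
Over $M[g_2]$, this element has an invariant $B$-name; we let the name denote the zero sequence if there is no greatest element.
By Lemma \ref{L2}(a), every digit of the name is decided outright.
So $u^{\ast}\in M[g_2]$, and hence $x_1\in M[g_1]\cap M[g_2]=M$, a contradiction.

The same holds with the indices exchanged.
As neither tail has a greatest element, one of them lies entirely below the other.
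Which one is lower is unchanged by translating $g_1$ and $g_2$.
By Lemma \ref{L2}(a), applied in each coordinate, the answer is the same for all good pairs.
But it is reversed by exchanging $g_1$ and $g_2$.
So $\leq_0$ has no completion in $W$, and Lemma \ref{L8} gives the last assertion.
\end{proof}

\subsection{Countable domains}

\begin{theorem}\label{T5}
Let $Y$ be countable.
Consider either the axiom SE, with $Y$ of type $\mu$, or the axioms AN and SE, with $|Y|\geq4$.
In ZF+DC,
\[
\mathrm{LO}\;\Longrightarrow\;\text{there is an SWO on $Y^{\N}$ satisfying the axioms}\;\Longrightarrow\;\mathrm{FC}.
\]
If ZF is consistent, neither implication can be reversed, for any such $Y$.
\end{theorem}

\begin{proof}
The first implication is the argument of \citet{serafin2024}.
Sending $x$ to $\{(n,x_n):n\in\N\}\subseteq\N\times Y$ induces an injection of the classes of eventually equal streams into $\calT$.
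Rank streams first by their classes, using LO.
Within a class, compare lexicographically the increasing rearrangements of the first $n$ terms, for any $n$ beyond the last difference.
The outcome does not depend on $n$, and the resulting SWO satisfies AN and SE.

The second implication is Theorem \ref{T3}.
The models of Theorems \ref{T1} and \ref{T4} refute the two converses.
\end{proof}

\section{Conclusions}\label{sec5}

The nonconstructive content of equitable social welfare orders is greater than the non-Ramsey arguments reveal.
In the cases considered here, a planner with an SWO can choose from every finite menu of tails, and this ability alone would not give the planner an SWO.

On the other hand, the planner need not be able to order the tails.
This remains so when the domain is all of $\R$ and Anonymity, Strong Pareto and Strong Equity are imposed together.
The saving comes from the freedom to declare incomparable streams indifferent, which Arrow's form of the extension lemma allows and Szpilrajn's does not.

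Two questions remain open here.
We do not know whether Theorem \ref{T2} holds for all Borel preorders.
Also, our method treats axioms that prescribe comparisons outright.
It does not cover conditional axioms such as separability or stationarity, which may require more choice.

\end{document}
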